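\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts}

\newcommand{\G}{\Gamma}
\newcommand{\Es}{E^*}
\newcommand{\C}{{\cal C}}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}}}
\newcommand{\proof}{\noindent{\sc Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{THE MATCHING EXTENDABILITY OF A DISTANCE-REGULAR GRAPH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a distance-regular graph with valency $k\ge 3$ that is neither
bipartite nor complete multipartite. We prove that if the removal of a vertex
set $S$ leaves at least two components of odd order, then it leaves at most
$|S|-k+2$ of them. It follows that after any $k-1$ or fewer vertices are
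removed, the remaining graph has a matching that misses at most one vertex.
The number $k-1$ is best possible. In particular, if $\G$ has even order then
$\G$ is $(\lceil k/2\rceil-1)$-extendable. This proves a conjecture of Cioab\u{a}
and Li on strongly regular graphs, and the remaining case of a conjecture of
Cioab\u{a}, Koolen and Li on distance-regular graphs.
\end{abstract}

\section{Introduction}

Let $\G$ be a distance-regular graph with $n$ vertices, diameter $D\ge 2$,
valency $k\ge 3$ and intersection numbers $a_i,b_i,c_i$ (definitions are given
in Section \ref{sec:prelim}). Suppose that $n$ is even, and let $t<n/2$.
Following Plummer \cite{Pl}, $\G$ is called {\em $t$-extendable} if it has a
perfect matching and every matching with $t$ edges lies in a perfect matching.
Brouwer and Haemers \cite{BH} showed that $\G$ is $1$-extendable, and one would
like to know how large $t$ can be.

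Suppose first that $D=2$, so that $\G$ is strongly regular. Cioab\u{a} and Li
\cite{CL} determined when $\G$ is $3$-extendable. For $a_1\ne0$ they proved that
$\G$ is $\lfloor k/3\rfloor$-extendable if $c_2\le k/2$, and
$\lceil (k+1)/4\rceil$-extendable if $c_2>k/2$. They conjectured that every
primitive strongly regular graph of even order is
$(\lceil k/2\rceil-1)$-extendable.

Suppose next that $D\ge3$. Cioab\u{a}, Koolen and Li \cite{CKL} proved that $\G$
is $2$-extendable, and they gave further bounds in terms of $k,a_1,c_2$ which in
many cases are linear in $k$. They conjectured that $\G$ is
$(\lceil k/2\rceil-1)$-extendable, and they proved this when $\G$ is bipartite.
To our knowledge the first conjecture and the nonbipartite case of the second
have remained open.

We prove both in a stronger form. Assume that $\G$ is neither bipartite nor
complete multipartite, and allow $n$ to be odd. We show that if $\G-S$ has
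$\omega\ge2$ components of odd order, then
$$
   |S|\ge k+\omega-2 .
$$
Hence, for {\em every} set $U$ of at most $k-1$ vertices, the graph $\G-U$ has
a matching that misses at most one vertex. The conjectures concern the special
case in which $U$ is covered by a matching. The bound $k-1$ cannot be raised,
because the removal of the $k$ neighbours of a vertex isolates that vertex.

Our method has some tools in common with the work of Miklavi\v{c} \cite{Mi} on graphs of
negative type. There one fixes a base vertex $x$ and splits the adjacency
matrix into its lowering, flat and raising parts. Their action is read off from
the partition of the vertex set by distances to the two ends of an edge. Here
we reweight these parts to obtain an element $Y$ of the Terwilliger algebra
that is doubly stochastic on the vertices at distance at least $2$ from $x$.
The edge partition supplies the inequality which makes $Y$ nonnegative. We then
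test $Y$ against the odd components, as in Edmonds' description of the matching
polytope \cite{Ed}.

The reduction to Tutte's condition, followed by a count of edges, is also the
starting point of \cite{CKL,CL}. We use the connectivity theorems of Brouwer and
Koolen \cite{BK} and of Kodalen and Martin \cite{KM}. Other borrowed arguments
are credited where they occur.

\section{Preliminaries}
\label{sec:prelim}

Here we fix our terminology and state the results that we quote. Our general
references are \cite{BCN} for distance-regular graphs and \cite{LP} for
matchings.

Let $\G$ be a finite, simple, connected graph with vertex set $X$, distance
function $\partial$ and diameter $D$. Write
$\G_i(x)=\{y\in X\mid\partial(x,y)=i\}$ and $\G(x)=\G_1(x)$. For $B\subseteq X$
let $\G(B)$ be the union of the sets $\G(x)$ with $x\in B$. A set $S\subseteq X$
is {\em disconnecting} if $\G-S$ has at least two components. We identify a
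component with its vertex set, and call it {\em odd} if that set has odd size.

The graph $\G$ is {\em distance-regular} if the number
$p^h_{ij}=|\G_i(x)\cap\G_j(y)|$ depends only on $i,j$ and $h=\partial(x,y)$. In
that case put $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$, $b_i=p^i_{1,i+1}$,
$k_i=p^0_{ii}$ and $k=k_1$. We use the following standard facts
\cite[Section 4.1]{BCN}:
$$
 a_i+b_i+c_i=k,\qquad k_ib_i=k_{i+1}c_{i+1},\qquad k\,p^1_{ii}=k_ia_i,
$$
$$
 1=c_1\le c_2\le\cdots\le c_D,\qquad\quad c_i\le b_j\quad (i+j\le D).
$$
They imply that $k_i\ge k$ for $1\le i\le D-1$. The graph is bipartite exactly
when every $a_i$ is zero. If $D=2$, it is complete multipartite exactly when
$a_2=0$.

Let $A$ be the adjacency matrix of $\G$. For $x\in X$ let $\Es_i=\Es_i(x)$ be the
diagonal $(0,1)$-matrix whose diagonal is the characteristic vector of
$\G_i(x)$. The {\em Terwilliger algebra} $T(x)$ is generated by
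$A,\Es_0,\ldots,\Es_D$ \cite{Te}.

\begin{theorem}
\label{TB}
{\rm (Tutte--Berge; see \cite{LP})}
If every matching of a graph $\Delta$ misses at least two vertices, then there
is a vertex set $S'$ such that $\Delta-S'$ has at least $|S'|+2$ odd components.
\end{theorem}

\begin{theorem}
\label{BK}
{\rm (\cite{BK}; see \cite{BM} for $D=2$)}
In a noncomplete distance-regular graph with valency $k\ge3$, every
disconnecting set has at least $k$ vertices. Every disconnecting set with
exactly $k$ vertices is of the form $\G(x)$.
\end{theorem}

\begin{theorem}
\label{KM}
{\rm (\cite{KM})}
Let $\G$ be distance-regular and $x\in X$. Then at most one component of
$\G-\G(x)$ has more than one vertex.
\end{theorem}

In \cite{KM} the last result is proved for every connected relation of a
symmetric association scheme. The following notation stays in force for the rest
of the paper.

\begin{notation}
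\label{main}
{\rm The graph $\G$ is distance-regular, with vertex set $X$, order $n$, diameter
$D\ge2$ and valency $k\ge3$. It is neither bipartite nor complete multipartite.
We write $\theta$ for the second largest eigenvalue of $\G$, and we put
$\beta=k-a_1=b_1+1$. Thus $|\G(u)\cup\G(v)|=k+\beta$ for every edge $uv$.}
\end{notation}

\section{Some inequalities for the intersection numbers}

This section collects the facts needed to control the entries of the matrix $Y$.
Lemmas \ref{a2}--\ref{taylor} are known, and we include their short proofs.

\begin{lemma}
\label{a2}
If $a_1\ne0$ then $a_2\ne0$.
\end{lemma}
\proof
For $D=2$ this holds because $\G$ is not complete multipartite. Let $D\ge3$ and
suppose that $a_2=0$. Take a path $x,u,v,y$ with $\partial(x,y)=3$, and a common
neighbour $z$ of $u,v$. Since $z$ is adjacent to $v\in\G_2(x)$, we have
$z\notin\G_2(x)$, and so $z\in\G(x)$. Similarly $z\in\G(y)$. This contradicts
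$\partial(x,y)=3$. \qed

\medskip\noindent
As $\G$ is not bipartite, we may therefore define
$$
   h=\min\{\,i\ge2\mid a_i\ne0\,\}.
$$
Note that $h=2$ whenever $a_1\ne0$.

\begin{lemma}
\label{ch}
Assume $a_1=0$. Then {\rm (i), (ii)} hold.
\begin{itemize}
\item[{\rm (i)}] $c_h\le a_h$. In particular $c_i\le k/2$ for $1\le i\le h$.
\item[{\rm (ii)}] If $h\ge3$ then $c_2<k/2$.
\end{itemize}
\end{lemma}
\proof
(i) Fix an edge $xz$ and put $D^i_j=\G_i(x)\cap\G_j(z)$. Since $a_{h-1}=0$ and
$a_h\ne0$, the set $D^{h-1}_{h-1}$ is empty and $D^h_h$ is not. Pick
$v\in D^h_h$. Each of its $c_h$ neighbours in $\G_{h-1}(x)$ lies in
$D^{h-1}_{h-1}\cup D^{h-1}_h$, and hence in $\G_h(z)$. But $v$ has exactly $a_h$
neighbours in $\G_h(z)$.

\smallskip\noindent
(ii) This is clear if $c_2=1$. Let $c_2\ge2$. By (i) it suffices to show that
$c_3\ne c_2$. Suppose that $c_3=c_2$, and take $x,y$ at distance $3$. Then every
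vertex of $\G(x)\cap\G_2(y)$ is adjacent to all $c_2$ vertices of
$\G_2(x)\cap\G(y)$. Two vertices of the first set are nonadjacent and have,
counting $x$, at least $c_2+1$ common neighbours. This is impossible. \qed

\medskip\noindent
A {\em Taylor graph} is a distance-regular graph with $D=3$, $b_1=c_2$, $b_2=1$
and $c_3=k$. The next lemma is a case of a result of Koolen and Park \cite{KP}.

\begin{lemma}
\label{taylor}
If $D\ge3$ and $c_2>k/2$, then $a_1\ne0$ and $\G$ is a Taylor graph.
\end{lemma}
\proof
We have $a_1\ne0$ by Lemma \ref{ch}(i). Since $c_2>k/2$, any two vertices at
distance $2$ from a third vertex have a common neighbour. Therefore $D=3$, and
\begin{equation}
\label{star}
  \G_2(x)\cap\G_2(y)=\emptyset\qquad\hbox{whenever }\partial(x,y)=3 .
\end{equation}
From $c_2\le b_1$ we obtain $a_1<c_2<k$. Fix $y\in X$, and suppose that $x,x'$ are
distinct vertices of $\G_3(y)$.

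If $x,x'$ are adjacent, then by \eqref{star} all $c_3$ vertices of
$\G(x)\cap\G_2(y)$ are adjacent to $x'$. This gives $a_1\ge c_3\ge c_2$, which is
false. Hence $a_3=0$ and $c_3=k$.

Now $\G(x)$ and $\G(x')$ lie in $\G_2(y)$, and $k_2=kb_1/c_2<2k$. So
$\partial(x,x')=2$. Choose $u\in\G(x)\setminus\G(x')$. By \eqref{star} we have
$\partial(u,x')=3$. Since $a_3=0$, a common neighbour of $u$ and $x$ lies in
$\G_2(x')\cap\G_2(y)$, contrary to \eqref{star}.

Thus $k_3=1$, and so $k_2b_2=k$. As $k_2\ge k$, we find $b_2=1$ and $b_1=c_2$. \qed

\begin{corollary}
\label{theta}
If $c_2>k/2$, then $h=2$ and $\theta\le 2a_2/3$.
\end{corollary}
\proof
We have $a_1\ne0$ by Lemma \ref{ch}(i), so $h=2$. Let $-\tau$ be the least
eigenvalue of $\G$.

Suppose that $D=2$. Then $\theta\tau=k-c_2=a_2$. Since $c_2\ne k/2$, the graph is
not a conference graph, and its eigenvalues are integers
\cite[Section 1.3]{BCN}. Thus $\tau\ge2$ and $\theta\le a_2/2$.

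Suppose that $D\ge3$, so that $\G$ is a Taylor graph and $a_2=a_1=k-1-c_2$. The
eigenvalues of $\G$ are $k,\theta,-1,-\tau$, where
$$
   \theta\tau=k,\qquad \tau-\theta=c_2-a_1\ge2,
$$
and they are integers because $c_2\ne a_1$ \cite[p.~431]{BCN}. These equations
give $2a_2=(\theta-1)(\tau+1)$. Hence $\theta\ge2$ and
$2a_2\ge(\theta-1)(\theta+3)$. If $\theta\ge3$, this is at least $3\theta$. If
$\theta=2$, it forces $a_2\ge3$. \qed

\section{The matrix $\boldsymbol{Y}$}

We now construct a fractional perfect matching of the subgraph induced on the
vertices at distance at least $2$ from a base vertex.

\begin{definition}
\label{defY}
{\rm Fix $x\in X$. Put $X'=X\setminus(\{x\}\cup\G(x))$ and
$P=\Es_2+\cdots+\Es_D$. Let $e_i=k_ib_i$ for $2\le i<h$, and let $e_h=k_ha_h$.
Define $Y=Y(x)\in T(x)$ by
$$
 Y=\frac1k\,PAP
   +\sum_{i=2}^{h-1}\frac{(-1)^ib_1}{e_i}
      \bigl(\Es_iA\Es_{i+1}+\Es_{i+1}A\Es_i\bigr)
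   +\frac{(-1)^hb_1}{e_h}\,\Es_hA\Es_h .
$$
Let $w$ be the largest entry of $Y$.}
\end{definition}

\begin{lemma}
\label{Y}
The matrix $Y$ is symmetric and satisfies {\rm (i)--(iii)}.
\begin{itemize}
\item[{\rm (i)}] $\sum_v Y_{uv}=1$ for every $u\in X'$.
\item[{\rm (ii)}] $Y_{uv}>0$ if $u,v$ are adjacent vertices of $X'$, and
$Y_{uv}=0$ otherwise.
\item[{\rm (iii)}] If $h=2$ then $w\le1/a_2$. If $a_1=0$ then $w\le2/k$.
\end{itemize}
\end{lemma}
\proof
(i) The row sums of $k^{-1}PAP$ are $1-c_2/k=1-b_1/k_2$ on $\G_2(x)$, and $1$ on
the rest of $X'$. For $2\le i<h$, the term with index $i$ adds $(-1)^ib_1/k_i$ to
the row sums on $\G_i(x)$, and $(-1)^ib_1/k_{i+1}$ to those on $\G_{i+1}(x)$. The
last term adds $(-1)^hb_1/k_h$ on $\G_h(x)$. The total addition is $b_1/k_2$ on
$\G_2(x)$ and zero elsewhere.

\smallskip\noindent
(ii),(iii) The matrix $Y$ vanishes off the edges inside $X'$. On such an edge its
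entry is $1/k$, or $(1+(-1)^ikb_1/e_i)/k$ for some $i$ with $2\le i\le h$.

Suppose that $h=2$. Then these entries are positive, and
$w=(a_2+c_2)/(ka_2)\le1/a_2$. If also $a_1=0$, then $c_2\le a_2$ by Lemma
\ref{ch}(i), and so $w\le2/k$.

Suppose that $h\ge3$, so that $a_1=0$. Lemma \ref{ch} gives
$e_2=k_2b_2>k_2c_2=kb_1$. It also gives $e_i\ge k_ic_i=e_{i-1}$ for
$3\le i\le h$. So the entries in question lie strictly between $0$ and $2/k$. \qed

\section{Some edge counts}

In this section we bound from below the number of edges that leave a set of
vertices. For a nonempty set $C\subseteq X$, let $d(C)$ be the average valency of
the subgraph induced on $C$. Let $k\,\delta(C)$ be the number of edges with
exactly one end in $C$. Thus
\begin{equation}
\label{delta}
   \delta(C)=|C|\bigl(1-d(C)/k\bigr).
\end{equation}

\begin{lemma}
\label{deg}
Let $C\subseteq X$ have size $m\ge1$. Then $d(C)\le m-1$ and $2d(C)\le m+a_1$.
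\end{lemma}
\proof
The first bound is clear. For $u\in C$ put $d_u=|\G(u)\cap C|$. Every edge $uv$
inside $C$ satisfies $d_u+d_v\le m+a_1$. Summing over these edges gives
$\sum_u d_u^2\le(m+a_1)\,m\,d(C)/2$. On the other hand
$\sum_u d_u^2\ge m\,d(C)^2$. \qed

\medskip\noindent
The next proof averages over geodesics, as is done for vertex-transitive graphs
in \cite{BS,CS}.

\begin{lemma}
\label{large}
If both $C$ and $X\setminus C$ have more than $k$ vertices, then
$\delta(C)\ge(k+1)/3$.
\end{lemma}
\proof
Put $m=|C|$ and $\delta=\delta(C)>0$. Passing to the complement if necessary, we
may assume that $k+1\le m\le n/2$. Suppose that $\delta<(k+1)/3$.

Let $k_i\alpha_i$ be the number of ordered pairs of vertices of $C$ at distance
$i$. Choose a geodesic $u_0,\ldots,u_i$ uniformly at random. The pair $(u_0,u_i)$
is uniform among the $nk_i$ pairs at distance $i$. Each step $(u_{l-1},u_l)$ is a
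uniform directed edge, because every directed edge occurs in that position in
exactly $b_1\cdots b_{i-1}$ geodesics. If $u_0\in C$ and $u_i\notin C$, then some
step leaves $C$. Hence $m-\alpha_i\le i\delta$, and
\begin{equation}
\label{auto}
   m^2=\sum_{i=0}^Dk_i\alpha_i\ \ge\ \sum_{i=0}^Dk_i\max(m-i\delta,0).
\end{equation}
Put $M=D\delta$, and recall that $k_i\ge k$ for $1\le i\le D-1$.

Assume first that $m\le M$. The function $i\mapsto\max(m-i\delta,0)$ is convex
and vanishes for $i\ge D$. By the trapezoidal rule, its sum over $i\ge1$ is at
least $m^2/(2\delta)-m/2$. So \eqref{auto} yields
$$
   \delta\ge\frac{km}{2m+k-2}\ge\frac{k+1}{3},
$$
a contradiction.

Assume next that $m>M$. Since $n\ge2m$, line \eqref{auto} yields
$$
  m^2\ge n(m-M)+\delta\sum_{i=0}^Dk_i(D-i)
     \ge 2m(m-M)+M\Bigl(1+\frac{k(D-1)}2\Bigr).
$$
Equivalently,
$$
  (m-M)^2\le M\Bigl(M-1-\frac{k(D-1)}2\Bigr).
$$
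If $D\ge3$, the right side is negative, because
$M<D(k+1)/3\le1+k(D-1)/2$. If $D=2$, then $m>3\delta$ gives
$\delta^2<2\delta(2\delta-1-k/2)$, and so $3\delta>k+2$. Both cases are
contradictory. \qed

\begin{corollary}
\label{small}
Let $C\subseteq X$ have size $m$, where $m\ge3$ and $n-m>k$. Assume that
$\delta(C)\le\beta/3$. Then {\rm (i), (ii)} hold.
\begin{itemize}
\item[{\rm (i)}] $\delta(C)\ge m/2$ and $m\le2\beta/3$.
\item[{\rm (ii)}] $k\ge6$ and $\delta(C)\ge3-6/k\ge2$.
\end{itemize}
\end{corollary}
\proof
(i) Since $\beta\le k$, Lemma \ref{large} shows that $m\le k$. By \eqref{delta}
and Lemma \ref{deg},
$$
   \delta(C)\ge \frac{m(k+\beta-m)}{2k}.
$$
For $\beta\le m\le k$ the right side is at least $\beta/2$. So $m<\beta$, and
then $m/2\le\delta(C)\le\beta/3$.

\smallskip\noindent
(ii) From $3\le m\le2k/3$ we find $k\ge5$ and $m\le k-2$. Hence
$\delta(C)\ge m(k+1-m)/k\ge3-6/k$. Now $3-6/k\le k/3$ means that
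$(k-3)(k-6)\ge0$, and so $k\ge6$. \qed

\begin{lemma}
\label{gram}
Let $I$ be an independent set of size $r\ge1$. Then
$$
   |\G(I)|\ge\frac{k^2r}{k+(r-1)c_2}.
$$
\end{lemma}
\proof
The columns of $A$ indexed by $I$ have squared norm $k$, and their mutual inner
products are at most $c_2$. So their sum has squared norm at most
$kr+r(r-1)c_2$. This sum has support $\G(I)$, and its coordinates add up to $kr$.
Now apply the Cauchy--Schwarz inequality. \qed

\section{The odd components of a counterexample}

In this section and the next two we study a hypothetical counterexample to the
main inequality.

\begin{notation}
\label{counter}
{\rm Let $S\subseteq X$ and $s=|S|$. Let $I$ be the set of isolated vertices of
$\G-S$, and let $\C$ be the set of its odd components with at least three
vertices. Put $r=|I|$ and $q=|\C|$. Assume that
$$
    r+q\ge2,\qquad\qquad s\le k+r+q-3 .
$$}
\end{notation}

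The set $S$ is disconnecting, so $s\ge k$ by Theorem \ref{BK}. In particular
$n-|C|>k$ for each $C\in\C$, and Corollary \ref{small} applies to every
$C\in\C$ with $\delta(C)\le\beta/3$.

\begin{lemma}
\label{budget}
Assume Notation \ref{counter}, and let $B$ be an odd component of $\G-S$. Then
{\rm (i)--(iii)} hold.
\begin{itemize}
\item[{\rm (i)}] $|\G(B)\cap S|\ge k$ and $\delta(B)\ge1$.
\item[{\rm (ii)}] $\displaystyle\sum_{C\in\C\setminus\{B\}}(\delta(C)-1)\le\beta-3$.
\item[{\rm (iii)}] Among any three members of $\C\setminus\{B\}$, some member $C$
has $\delta(C)\le\beta/3$.
\end{itemize}
\end{lemma}
\proof
(i) The set $\G(B)\cap S$ is disconnecting, so Theorem \ref{BK} applies.

\smallskip\noindent
(ii) Suppose that $z\in S$ has a neighbour $v\in B$. The neighbours of $z$ in
other components lie in $\G_2(v)$, so there are at most $b_1$ of them. Any other
vertex of $S$ has at most $k$ neighbours in those components. By (i), the number
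of edges between $S$ and the components other than $B$ is therefore at most
$kb_1+k(s-k)$. Thus $\sum\delta(C)\le b_1+r+q-3$, where $C$ runs over the $r+q-1$
odd components other than $B$. Subtract $1$ for each of them, and note that
$\delta(C)=1$ when $|C|=1$.

\smallskip\noindent
(iii) By (i), every term of the sum in (ii) is nonnegative. \qed

\medskip\noindent
When $r\ge1$ we choose $x\in I$ and use the matrix $Y=Y(x)$. Then
$\G(x)\subseteq S$, and every component of $\G-S$ other than $\{x\}$ lies in
$X'$. For such a component $C$ put
$$
    y(C)=\sum_{u\in C}\ \sum_{v\in S\setminus\G(x)}Y_{uv}.
$$
By Lemma \ref{Y} we have $y(C)=|C|-\sum_{u,v\in C}Y_{uv}$. Hence $y(C)=1$ when
$|C|=1$, and in general
\begin{equation}
\label{ylow}
    y(C)\ge|C|\bigl(1-w\,d(C)\bigr).
\end{equation}

\begin{lemma}
\label{three}
Assume Notation \ref{counter} and $r\ge1$. Then at least three members $C$ of
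$\C$ satisfy $y(C)<1$. In particular $q\ge3$.
\end{lemma}
\proof
Add up the columns of $Y$ indexed by $S\setminus\G(x)$. By Lemma \ref{Y},
$$
    s-k\ \ge\ r-1+\sum_{C\in\C}y(C).
$$
Since $s-k\le r+q-3$, we obtain
$$
    \sum_{C\in\C}\bigl(1-y(C)\bigr)\ge2 .
$$
If the assertion fails, then two members of $\C$ must have $y(C)=0$. By Lemma
\ref{Y}(ii), neither of them has a neighbour in $S\setminus\G(x)$. So both are
components of $\G-\G(x)$, contrary to Theorem \ref{KM}. \qed

\section{The number of isolated vertices}

Here we show that a counterexample has at least two isolated vertices.

\begin{proposition}
\label{r2}
Assume Notation \ref{counter}. Then $r\ge2$.
\end{proposition}
\proof
Suppose that $r\le1$. We first show that $r+q\ge4$. For $r=1$ this follows from
Lemma \ref{three}. If $r=0$ and $q\le3$, then $s\le k$. By Theorem \ref{BK} we
then have $S=\G(x)$ for some $x$, and $x$ is isolated in $\G-S$. This contradicts
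$r=0$.

Let $B=I$ if $r=1$, and let $B$ be any member of $\C$ if $r=0$. In both cases
$\C\setminus\{B\}$ has $\ell=r+q-1\ge3$ members. Choose one of them, $C$, for which
$\delta=\delta(C)$ is least, and put $m=|C|$. By Lemma \ref{budget},
$$
    \ell(\delta-1)\le\beta-3,\qquad\qquad\delta\le\beta/3 .
$$
The component $C$ contains an edge $uv$, and $\G(u)\cup\G(v)\subseteq C\cup S$.
Therefore $k+\beta\le m+s\le m+k+\ell-2$. Combining these inequalities, we get
$$
    \ell(\delta-2)\le m-5 .
$$
By Corollary \ref{small} we have $\delta\ge2$ and $\delta\ge m/2$. The first bound
gives $m\ge5$. The second then gives $3(m/2-2)\le m-5$, that is, $m\le2$. This is
a contradiction. \qed

\section{The intersection numbers $\boldsymbol{a_1}$ and $\boldsymbol{c_2}$}

We now exclude a counterexample by considering $a_1$ and $c_2$. By Proposition
\ref{r2} we may choose $x\in I$ and use Lemma \ref{three}.

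\begin{lemma}
\label{case1}
Assume Notation \ref{counter}. Then $a_1\ne0$.
\end{lemma}
\proof
Suppose that $a_1=0$, so that $\beta=k$. By Lemma \ref{three} and Lemma
\ref{budget}(iii) with $B=\{x\}$, some $C\in\C$ has $y(C)<1$ and
$\delta(C)\le\beta/3$. Put $m=|C|$. We have $m\le2k/3$ by Corollary \ref{small},
$d(C)\le m/2$ by Lemma \ref{deg}, and $w\le2/k$ by Lemma \ref{Y}(iii). Now
\eqref{ylow} gives
$$
   y(C)\ge m(1-m/k)\ge m/3\ge1,
$$
a contradiction. \qed

\medskip\noindent
The interlacing argument in the next proof comes from \cite{BM}.

\begin{lemma}
\label{case2}
Assume Notation \ref{counter}. Then $c_2\le k/2$.
\end{lemma}
\proof
Suppose that $c_2>k/2$. If two components $C$ of $\G-S$ had $d(C)>\theta$, then
the subgraph induced on their union would have two eigenvalues greater than
$\theta$. This is impossible by interlacing. So by Lemma \ref{three}, some
$C\in\C$ has $y(C)<1$ and $d(C)\le\theta$. By Corollary \ref{theta} and Lemma
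\ref{Y}(iii) we have $w\theta\le2/3$. Now \eqref{ylow} gives $y(C)\ge|C|/3\ge1$,
a contradiction. \qed

\begin{proposition}
\label{none}
No set $S$ satisfies the assumptions of Notation \ref{counter}.
\end{proposition}
\proof
Suppose that one does. We know that $r\ge2$, $q\ge3$, $a_1\ne0$ and $c_2\le k/2$.
Apply Lemma \ref{budget}(iii) with $B=\{x\}$, and apply Corollary \ref{small} to a
member of $\C$ for which $\delta$ is least. This shows that $k\ge6$, and that
$\delta(C)\ge3-6/k$ for every $C\in\C$.

Let $z\in S$. The subgraph induced on $\G(z)$ is regular of valency $a_1>0$. In
this subgraph, all neighbours of $\G(z)\cap I$ lie in $\G(z)\cap S$. Counting the
edges between these two sets gives $|\G(z)\cap S|\ge|\G(z)\cap I|$. Summing over
$z\in S$, we get $\sum_{z\in S}|\G(z)\cap S|\ge kr$.

Now count the $ks$ pairs $(z,v)$ with $z\in S$ and $v\in\G(z)$. Exactly $kr$ of
them have $v\in I$, and at least $kr$ have $v\in S$. At least $kq(3-6/k)$ have $v$
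in a member of $\C$. Hence $2r+q(3-6/k)\le s\le k+r+q-3$, which we rewrite as
$$
     r+\frac{2(k-3)}{k}\,q\ \le\ k-3 .
$$
It follows that $r\le k-3$ and $q<(k-r)/2$. Therefore
\begin{equation}
\label{supper}
     s<\frac{3k+r}{2}-3 .
\end{equation}

On the other hand $\G(I)\subseteq S$. If $r=2$, then $s\ge2k-c_2\ge3k/2$,
contrary to \eqref{supper}. If $r\ge3$, then Lemma \ref{gram} gives
$s\ge2kr/(r+1)$, and \eqref{supper} yields
$$
     k(r-3)<(r+1)(r-6).
$$
This is impossible, since $k\ge r+1$ and $r-3\ge\max(0,r-6)$. \qed

\section{The main results}

We can now state and prove the results announced in the Introduction.

\begin{theorem}
\label{thm1}
Let $\G$ be a distance-regular graph with diameter $D\ge2$ and valency $k\ge3$
that is neither bipartite nor complete multipartite. Let $S$ be a set of vertices
such that $\G-S$ has $\omega\ge2$ odd components. Then $|S|\ge k+\omega-2$.
\end{theorem}
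\proof
This is Proposition \ref{none}, with $\omega=r+q$. \qed

\begin{theorem}
\label{thm2}
Let $\G$ be as in Theorem \ref{thm1}, with $n$ vertices. Then {\rm (i)--(iii)}
hold.
\begin{itemize}
\item[{\rm (i)}] For every set $U$ of at most $k-1$ vertices, $\G-U$ has a
matching that misses at most one vertex.
\item[{\rm (ii)}] Let $0\le p\le n-2$ with $n-p$ even. Then $\G-U$ has a perfect
matching for every set $U$ of $p$ vertices if and only if $p\le k-1$.
\item[{\rm (iii)}] If $n$ is even, then $\G$ is $(\lceil k/2\rceil-1)$-extendable.
\end{itemize}
\end{theorem}
\proof
(i) Suppose not. By Theorem \ref{TB} there is a set $S'\subseteq X\setminus U$
such that $\G-U-S'$ has $\omega\ge|S'|+2$ odd components. Then $S=U\cup S'$
satisfies $|S|\le k+\omega-3$, contrary to Theorem \ref{thm1}.

\smallskip\noindent
(ii) If $p\le k-1$, use (i) and the parity of $n-p$. If $p\ge k$, choose $U$ to
contain $\G(x)$ but not $x$. Then $x$ is isolated in $\G-U$.

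\smallskip\noindent
(iii) A matching with $\lceil k/2\rceil-1$ edges covers at most $k-1$ vertices.
Apply (ii) to the empty set and to the set of covered vertices. \qed

\begin{corollary}
\label{conj}
Let $\G$ be a distance-regular graph of even order and valency $k\ge3$. Assume
either that $\G$ is a primitive strongly regular graph, or that $\G$ has diameter
at least $3$. Then $\G$ is $(\lceil k/2\rceil-1)$-extendable.
\end{corollary}
\proof
The graph $\G$ is not complete multipartite, and it can be bipartite only if its
diameter is at least $3$. The bipartite case is proved in \cite{CKL}. Every other
case is covered by Theorem \ref{thm2}(iii). \qed

\medskip\noindent
The bound in Corollary \ref{conj} is attained whenever $a_1=1$. In that case
$\G(x)$ induces a matching with $k/2$ edges, and no perfect matching contains it.
The two exclusions in Theorem \ref{thm2} are also necessary. In a bipartite
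distance-regular graph, the removal of two vertices from one colour class leaves
no perfect matching. In $K_{m,m,m}$ with $m$ even, every perfect matching has
exactly $m/2=k/4$ edges between two given parts, so this graph is not
$(k/4+1)$-extendable.

\end{document}
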